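# Harmonic coordinates and a short proof of the ε² resolvent estimate for periodic convolution-type operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piatnitski, Sloushch, Suslina and Zhizhina approximated the resolvent of a periodic nonlocal operator of convolution type in operator norm, with error $O(\varepsilon^2)$, when the kernel has a finite fourth moment. We give a short, self-contained proof of their theorem. It uses one trial function, a plane wave in harmonic coordinates, and no perturbation theory. The same argument shows that the fourth moment condition is necessary.

## 1. Introduction

### The theorem

Let $a\in L^1(\mathbb R^d)$ be even and nonnegative, with $\|a\|_1>0$, and put $M_p=\int|z|^pa(z)\,dz$. Let $\mu(x,y)=\mu(y,x)$ be measurable and $\mathbb Z^d$-periodic in each variable, with $0<\mu_-\le\mu\le\mu_+<\infty$. Put $k(x,y)=a(x-y)\mu(x,y)$ and define, on $L^2(\mathbb R^d)$,
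$$
A_\varepsilon u(x)=\varepsilon^{-d-2}\int_{\mathbb R^d}k(x/\varepsilon,y/\varepsilon)\,\big(u(x)-u(y)\big)\,dy,\qquad A=A_1 .
$$
We always assume $M_2<\infty$. With $\Omega=[0,1)^d$, we write
$$
\langle F\rangle=\int_\Omega\int_{\mathbb R^d}k(x,y)F(x,y)\,dy\,dx .
$$

The cell problem asks for a periodic $v=(v_1,\dots,v_d)$ of mean zero such that
$$
\int_{\mathbb R^d}k(x,y)\big(x-y-v(x)+v(y)\big)\,dy=0\quad\text{for a.e. }x. \tag{1}
$$
Thus $x-v(x)$ are harmonic coordinates for $A$. The effective operator is $A^0=-\operatorname{div}g^0\nabla$, where $g^0$ is the symmetric matrix of the quadratic form
$$
g(\xi)=\Big\langle \tfrac12\big(\xi\cdot(x-y)\big)^2-\big(\xi\cdot(x-y)\big)\big(\xi\cdot v(x)\big)\Big\rangle. \tag{2}
$$
We prove below that $v$ exists, is unique and is bounded, and that $g^0$ is positive definite. The corrector is the bounded operator
$$
K_\varepsilon=\sum_{j=1}^d\Big((A^0+I)^{-1}\partial_j\,v_j^\varepsilon-v_j^\varepsilon\,\partial_j(A^0+I)^{-1}\Big),
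$$
where $v_j^\varepsilon$ is multiplication by $v_j(x/\varepsilon)$. Put
$$
E(\varepsilon)=\big\|(A_\varepsilon+I)^{-1}-(A^0+I)^{-1}-\varepsilon K_\varepsilon\big\|_{L^2(\mathbb R^d)\to L^2(\mathbb R^d)} .
$$

**Theorem 1** (Piatnitski, Sloushch, Suslina, Zhizhina [3, Theorem 4.2]). *If $M_4<\infty$, then $E(\varepsilon)\le C\varepsilon^2$ for all $\varepsilon>0$.*

### Previous work

Piatnitski and Zhizhina [1] proved strong resolvent convergence when $M_2<\infty$. Norm convergence at rate $O(\varepsilon)$ when $M_3<\infty$ was proved in [2]. Theorem 1 is the nonlocal analogue of a theorem of Birman and Suslina [6], and it is the most accurate estimate for these operators recorded in the 2026 overview in [4]. The higher-order expansions of Chen, Chen, Kumagai and Wang [5] concern $C^1$ coefficients and smooth right-hand sides, and are not operator-norm estimates.

The only earlier proof of Theorem 1 known to me is the one in [3]. After scaling and the Floquet transform, it isolates the lowest eigenvalue for small quasimomenta. It then uses contour integrals to expand the spectral projection to first order and the projected operator to third order. The third-order coefficient has eight terms, and a separate computation shows that its compression to the constants vanishes. An appendix proves that $v$ is bounded, using a sequence of approximating cell problems.

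### What is new

The main contribution is a simpler proof of Theorem 1, given in full in Section 2. It rests on the function
$$
\psi(x)=e^{i\xi\cdot(x-v(x))}.
$$
Equation (1) gives $A\psi=O(|\xi|^2)$. The energy of $\psi$ is an average of $1-\cos t$ with $t$ linear in $\xi$, so no cubic term ever appears. In each Floquet fibre, both the resolvent and its approximation are then multiples of the projection onto $\psi$, up to bounded errors.

The proof needs no spectral projections, contour integrals, expansions of the fibre operator or higher correctors, and it treats all quasimomenta at once. Boundedness of $v$ takes a few lines. Section 4 checks that the constant depends on no more data than in [3].

The proof also gives the following converse, which appears to be new. Put
$$
\omega(\varepsilon)=\int a(z)\,|z|^2\min(1,\varepsilon^2|z|^2)\,dz .
$$

**Theorem 2.** *Assume only $M_2<\infty$. There are $c,C>0$ such that, for $0<\varepsilon\le1$,*
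$$
c\,\omega(\varepsilon)-C\varepsilon^2\le E(\varepsilon)\le C\big(\omega(\varepsilon)+\varepsilon^2\big).
$$
*In particular, $E(\varepsilon)=O(\varepsilon^2)$ if and only if $M_4<\infty$.*

**Sources of ideas.** Scaling, the Floquet transform and the lower bound of Step 1 are used as in [2, 3]; the lower bound is reproved here. Harmonic coordinates are classical for random walks in inhomogeneous media (Kozlov [10]). Kotani and Sunada [11] used harmonic one-forms to expand the lowest eigenvalue of twisted Laplacians. Step 4 is an elementary form of the Schur complement argument. For other approaches to operator estimates, in other settings, see [7, 8, 9]. The only result we quote is the standard Floquet decomposition, stated in Step 5.

## 2. Proof of Theorem 1

Constants $c,C>0$ are independent of $\xi$ and $\varepsilon$. We write $X\asymp Y$ for $cY\le X\le CY$, and $O(r)$ for an operator of norm at most $Cr$. Steps 1–4 use only $M_2<\infty$.

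For $\xi\in B=[-\pi,\pi]^d$, let $H_\xi$ be the space of $u\in L^2_{\rm loc}(\mathbb R^d)$ with $u(x+n)=e^{i\xi\cdot n}u(x)$ for $n\in\mathbb Z^d$. It carries the inner product and norm of $L^2(\Omega)$. The functions $e_\eta(x)=e^{i\eta\cdot x}$, $\eta\in\xi+2\pi\mathbb Z^d$, form an orthonormal basis, and $|\eta|\ge\pi$ unless $\eta=\xi$. Let $P$ be the orthogonal projection onto $e_\xi$.

Translations are isometries of $H_\xi$. So the formula for $A$ defines an operator on $H_\xi$ of norm at most $2\mu_+\|a\|_1$, which we also call $A$.

We use one symmetry. If $F(x+n,y+n)=F(x,y)$ for $n\in\mathbb Z^d$ and $\langle|F|\rangle<\infty$, then
$$
\langle F(x,y)\rangle=\langle F(y,x)\rangle . \tag{3}
$$
To see this, cut $\Omega\times\mathbb R^d$ into the sets $\Omega\times(\Omega+n)$, translate each to $(\Omega-n)\times\Omega$, and use $k(x,y)=k(y,x)$.

### Step 1. Coercivity

The function $\sigma(\eta)=\int a(z)(1-\cos\eta\cdot z)\,dz$ is continuous, is positive for $\eta\neq0$, and tends to $\|a\|_1$ at infinity. Near $0$ it equals the positive definite form $\frac12\int a(z)(\eta\cdot z)^2dz$ plus $o(|\eta|^2)$. Hence
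$$
\sigma(\eta)\ge\kappa\min(|\eta|^2,1)\quad\text{for some }\kappa>0 .
$$
For $u\in H_\xi$, (3) and Parseval's identity give
$$
(Au,u)=\tfrac12\big\langle|u(x)-u(y)|^2\big\rangle
\ge\frac{\mu_-}2\int a(z)\,\|u-u(\cdot-z)\|^2dz
=\mu_-\sum_\eta\sigma(\eta)\,|(u,e_\eta)|^2 .
$$
So $A$ is self-adjoint on $H_\xi$, and
$$
\|u-Pu\|^2+|\xi|^2\|u\|^2\le C\,(Au,u). \tag{4}
$$

### Step 2. The cell problem has a bounded solution

Equation (1) reads $Av_j=w_j$ in $H_0$, where $w_j(x)=\int k(x,y)(x_j-y_j)\,dy$. We have $|w_j|\le\mu_+M_1$, and $w_j$ has mean zero by (3). Since $A1=0$, the operator $A$ preserves the mean-zero subspace of $H_0$, and by (4) it is invertible there. So there is a unique mean-zero solution $v_j\in H_0$. It is real, and $\|v_j\|\le C$.

Let $\tilde a=\sum_n a(\cdot+n)$ and $\beta=\mu_+/(\mu_-\|a\|_1)$, and let $*$ denote convolution on the torus. Since $\tilde a\in L^1(\Omega)$, we can fix $N>0$ so large that
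$$
b=\beta(\tilde a-N)_+\quad\text{satisfies}\quad\int_\Omega b\le\tfrac12 . \tag{5}
$$
As $\int k(x,y)\,dy\ge\mu_-\|a\|_1$, the equation $Av_j=w_j$ gives
$$
|v_j|\le\beta\big(M_1+\tilde a*|v_j|\big)\le L+b*|v_j|,\qquad L=\beta\big(M_1+N\|v_j\|\big).
$$
Put $m=(|v_j|-2L)_+$. Inserting $|v_j|\le2L+m$ on the right gives $m\le b*m$. Therefore $\int_\Omega m\le\frac12\int_\Omega m$, so $m=0$. Thus $\|v_j\|_\infty\le2L$.

### Step 3. The trial function

Fix $\xi\in B$ and put
$$
V=\xi\cdot v,\qquad \psi=e^{-iV}e_\xi,\qquad s=\xi\cdot(x-y),\qquad t=s-V(x)+V(y).
$$
Then $\psi$ is a unit vector in $H_\xi$, and $\psi(y)=e^{-it}\psi(x)$. By Step 2, $\|V\|_\infty\le C|\xi|$ and $|t|\le C|\xi|(1+|x-y|)$.

Equation (1) says that $\int k\,t\,dy=0$. Hence
$$
A\psi(x)=\psi(x)\int k(x,y)\,(1-it-e^{-it})\,dy .
$$
Since $|1-it-e^{-it}|\le t^2/2$, this gives
$$
\|A\psi\|\le C|\xi|^2,\qquad q(\xi):=(A\psi,\psi)=\langle1-\cos t\rangle. \tag{6}
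$$

Also by (1), $\langle tV(x)\rangle=0$, and then $\langle tV(y)\rangle=0$ by (3). Using (3) again and the definition (2), we get
$$
\langle t^2\rangle=\langle ts\rangle=\langle s^2\rangle-2\langle sV(x)\rangle=2g(\xi).
$$
Consequently
$$
0\le g(\xi)-q(\xi)=\big\langle\tfrac12t^2-1+\cos t\big\rangle\le\tfrac1{24}\langle t^4\rangle. \tag{7}
$$
With (4), this gives $c|\xi|^2\le q(\xi)\le g(\xi)\le C|\xi|^2$. In particular $g^0$ is positive definite, and
$$
\rho:=q(\xi)+\varepsilon^2\;\asymp\;\rho_0:=g(\xi)+\varepsilon^2\;\asymp\;|\xi|^2+\varepsilon^2 .
$$

### Step 4. Both operators have rank one, up to a bounded error

Let $\Pi=(\cdot,\psi)\psi$, and put
$$
T=A+\varepsilon^2,\qquad R_0=(A^0+\varepsilon^2)^{-1},\qquad K=\sum_j\big(R_0\partial_j\,v_j-v_j\,\partial_jR_0\big).
$$
We claim that, on $H_\xi$,
$$
T^{-1}=\rho^{-1}\Pi+O(1),\qquad R_0+K=\rho_0^{-1}\Pi+O(1). \tag{8}
$$

*First formula.* We have $(T\psi,\psi)=\rho$. By (6) and (4), $\|T\psi\|\le C\rho$ and $\|T^{-1}\|\le C/\rho$.

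Let $\|f\|=1$, and write $T^{-1}f=\alpha\psi+h$ with $h\perp\psi$. Then $|\alpha|\le C/\rho$, so $Th=f-\alpha T\psi$ has norm at most $C$. Moreover, $\|Ph\|=|(h,e_\xi-\psi)|\le C|\xi|\,\|h\|$. Thus (4) gives
$$
\|h\|^2=\|h-Ph\|^2+\|Ph\|^2\le C(Th,h)\le C\|h\|,
$$
so $\|h\|\le C$. Finally, $(f,\psi)=\alpha\rho+(h,T\psi)$, and therefore
$$
T^{-1}f-\rho^{-1}\Pi f=h-\rho^{-1}(h,T\psi)\,\psi .
$$
The right side has norm at most $C$.

*Second formula.* The operators $R_0$ and $\partial_jR_0$ multiply $e_\eta$ by $(g(\eta)+\varepsilon^2)^{-1}$ and $i\eta_j(g(\eta)+\varepsilon^2)^{-1}$ respectively. Both factors are uniformly bounded for $|\eta|\ge\pi$. So
$$
R_0=\rho_0^{-1}P+O(1),\qquad \partial_jR_0=i\xi_j\rho_0^{-1}P+O(1).
$$
Since $v$ is bounded,
$$
R_0+K=\rho_0^{-1}(P+iPV-iVP)+O(1).
$$
On the other hand,
$$
\Pi=e^{-iV}Pe^{iV}=P+iPV-iVP+O(|\xi|^2),
$$
and $|\xi|^2\le C\rho_0$. This proves (8).

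### Step 5. Conclusion

Subtracting the two formulas in (8), we have on $H_\xi$
$$
T^{-1}-R_0-K=\Delta(\xi)\,\Pi+O(1),\qquad\Delta(\xi)=\frac{g(\xi)-q(\xi)}{\rho\,\rho_0}. \tag{9}
$$
The function $\Delta$ is continuous and nonnegative.

The Floquet transform $u\mapsto\sum_ne^{-i\xi\cdot n}u(\cdot+n)$ is unitary from $L^2(\mathbb R^d)$ onto $\int_B^\oplus H_\xi\,d\xi/(2\pi)^d$. It commutes with translations, with Fourier multipliers and with multiplication by bounded periodic functions. So it decomposes $A$, $R_0$ and $K$ into the operators on $H_\xi$ given by the same formulas. The norm of a decomposed operator is the essential supremum of its fibre norms [12, §XIII.16].

The unitary dilation $u\mapsto\varepsilon^{d/2}u(\varepsilon\,\cdot)$ carries $(A_\varepsilon+I)^{-1}$, $(A^0+I)^{-1}$ and $\varepsilon K_\varepsilon$ to $\varepsilon^2T^{-1}$, $\varepsilon^2R_0$ and $\varepsilon^2K$. Hence (9) gives
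$$
\Big|E(\varepsilon)-\varepsilon^2\max_B\Delta\Big|\le C\varepsilon^2\qquad\text{for all }\varepsilon>0. \tag{10}
$$

If $M_4<\infty$, then $\langle t^4\rangle\le C(1+M_4)|\xi|^4$. By (7) and $\rho\rho_0\ge c|\xi|^4$, we get $\Delta\le C(1+M_4)$. Theorem 1 follows from (10). ∎

## 3. Proof of Theorem 2

Estimate (10) used only $M_2<\infty$, so it remains to estimate $\max_B\Delta$.

Put $\varphi(r)=\min(r^2,r^4)$. This function is even and increases on $[0,\infty)$. It satisfies $\varphi(r+r')\le16(\varphi(r)+\varphi(r'))$ and $\frac12r^2-1+\cos r\asymp\varphi(r)$. By (7) and the definition of $\omega$,
$$
\Delta(\xi)\asymp\frac{\langle\varphi(t)\rangle}{(|\xi|^2+\varepsilon^2)^2},
\qquad
\big\langle\varphi(r|x-y|)\big\rangle\asymp r^2\omega(r).
$$

*Upper bound.* Since $|t|\le|\xi||x-y|+C|\xi|$, we have
$$
\langle\varphi(t)\rangle\le C|\xi|^2\omega(|\xi|)+C|\xi|^4 .
$$
Also $\omega(|\xi|)\le(1+|\xi|^2/\varepsilon^2)\,\omega(\varepsilon)$. Hence $\varepsilon^2\Delta(\xi)\le C(\omega(\varepsilon)+\varepsilon^2)$ for all $\xi\in B$.

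*Lower bound.* Let $t_j$ be the function $t$ when $\xi$ is $\varepsilon$ times the $j$-th unit vector. This $\xi$ lies in $B$ because $\varepsilon\le1$. We have $\varepsilon|x-y|\le\sum_j|t_j|+C\varepsilon$, and so
$$
\varepsilon^2\omega(\varepsilon)\le C\sum_j\langle\varphi(t_j)\rangle+C\varepsilon^4\le C\varepsilon^4\Big(\max_B\Delta+1\Big).
$$

Both bounds on $E(\varepsilon)$ now follow from (10). By monotone convergence, $\varepsilon^{-2}\omega(\varepsilon)\uparrow M_4$ as $\varepsilon\downarrow0$, which gives the last assertion. ∎

**Remark.** We have $\|K_\varepsilon\|\le C$, and $\omega(\varepsilon)\to0$ as $\varepsilon\to0$. So the resolvents converge in norm whenever $M_2<\infty$. Moreover, $\omega(\varepsilon)\le M_p\,\varepsilon^{p-2}$ for $2\le p\le4$. Theorem 2 therefore contains the $O(\varepsilon)$ estimate of [2] and the fractional rates stated without proof in [3, §4.2].

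## 4. Dependence of the constant

The constant obtained in Section 2 depends only on $d$, $\mu_\pm$, a lower bound for $\kappa$, two-sided bounds for $\|a\|_1$, and upper bounds for $N$, $M_1$, $M_2$ and $M_4$.

The constant in [3] depends on $d$, $\mu_\pm$, $M_1,\dots,M_4$ and the following quantities:

- $\mathcal M=\min_{|\theta|=1}\int a(z)(\theta\cdot z)^2dz$;
- $\mathcal C_r=\inf_{|\eta|\ge r}\sigma(\eta)$, for $r=\pi$ and for $r=r_0:=3\mathcal M/(2M_3)$;
- a number $\mathfrak C$ which, by its definition in [3, §5.3], is at least $(2\mu_-t_0)^{-2}$.

Here $t_0>0$ is a number such that
$$
\int_S\tilde a\le\frac{\mu_-}{2\mu_+}\int_\Omega\min(\tilde a,1)\qquad\text{whenever }S\subset\Omega,\ |S|\le t_0 . \tag{11}
$$

These quantities control ours, as follows.

1. The inequality $1-\cos r\ge r^2/2-|r|^3/6$ gives $\sigma(\eta)\ge\mathcal M|\eta|^2/4$ for $|\eta|\le r_0$. So we may take $\kappa=\min(\mathcal M/4,\mathcal C_{r_0})$.
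2. The right side of (11) is at most $1/2$. So $S=\{z\in\Omega:\tilde a(z)>1/t_0\}$ has no subset of measure $t_0$, and hence $|S|<t_0$. Applying (11) to $S$ shows that (5) holds with $N=1/t_0\le2\mu_-\sqrt{\mathfrak C}$.
3. Letting $|\eta|\to\infty$ in $\sigma(\eta)\ge\kappa$ gives $\|a\|_1\ge\kappa$. Condition (5) gives $\|a\|_1\le N+\frac12\|a\|_1$, that is, $\|a\|_1\le2N$.

So Theorem 1 holds with the dependence of the constant asserted in [3].

## References

1. A. Piatnitski, E. Zhizhina, *Periodic homogenization of nonlocal operators with a convolution-type kernel*, SIAM J. Math. Anal. 49 (2017), 64–81.
2. A. Piatnitski, V. Sloushch, T. Suslina, E. Zhizhina, *On operator estimates in homogenization of nonlocal operators of convolution type*, J. Differential Equations 352 (2023), 153–188.
3. A. Piatnitski, V. Sloushch, T. Suslina, E. Zhizhina, *Homogenization of nonlocal convolution type operators: Approximation for the resolvent with corrector*, arXiv:2311.16574.
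4. A. Piatnitski, V. Sloushch, T. Suslina, E. Zhizhina, *Homogenization of Lévy-type operators: operator estimates with correctors*, arXiv:2601.06832.
5. X. Chen, Z.-Q. Chen, T. Kumagai, J. Wang, *High-order convergence rates of periodic homogenization for symmetric Lévy type operators*, arXiv:2606.29131.
6. M. Sh. Birman, T. A. Suslina, *Homogenization with corrector term for periodic elliptic differential operators*, St. Petersburg Math. J. 17 (2006), 897–973.
7. S. Cooper, I. V. Kamotski, V. P. Smyshlyaev, *Quantitative multiscale operator-type approximations for asymptotically degenerating spectral problems*, arXiv:2307.13151.
8. Y.-S. Lim, J. Žubrinić, *An operator-asymptotic approach to periodic homogenization for equations of linearized elasticity*, arXiv:2308.00594.
9. S. E. Pastukhova, *On resolvent approximations of elliptic differential operators with periodic coefficients*, arXiv:2001.01701.
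10. S. M. Kozlov, *The method of averaging and walks in inhomogeneous environments*, Russian Math. Surveys 40:2 (1985), 73–145.
11. M. Kotani, T. Sunada, *Albanese maps and off diagonal long time asymptotics for the heat kernel*, Comm. Math. Phys. 209 (2000), 633–670.
12. M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.
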